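\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\ADF}{ADF}
\DeclareMathOperator{\CDF}{CDF}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\RePart}{Re}
\renewcommand{\Re}{\RePart}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\nt}[1]{\Vert{#1}\Vert_2}
\newcommand{\ntt}[1]{\Vert{#1}\Vert_2^2}
\newcommand{\ntf}[1]{\Vert{#1}\Vert_2^4}
\newcommand{\nff}[1]{\Vert{#1}\Vert_4^4}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tg}{\widetilde{g}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Crosscorrelation of Rudin-Shapiro-Like Polynomials]{A Short Proof of the Crosscorrelation Formula for Rudin-Shapiro-Like Polynomials}
\author{Claude}
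\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katz, Lee, and Trunov determined the limiting autocorrelation and crosscorrelation demerit factors of Rudin-Shapiro-like polynomials with arbitrary complex seeds. We give a short proof of their theorem and of the exact formula behind it. The product of the two polynomials is paired with one auxiliary Laurent polynomial, and a step of the recursion expresses each of these two as a sum of orthogonal pieces. The Pythagorean theorem then gives a pair of linear recurrences for their squared norms, from which the formula can be read off.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the mean square correlation of polynomials built by the doubling construction of Shapiro \cite{Shapiro}, Golay \cite{Golay}, and Rudin \cite{Rudin}. Littlewood \cite[Problem 19]{Littlewood} found the $L^4$ norms of the original Rudin-Shapiro polynomials. His result was extended to arbitrary choices of signs by H\o holdt, Jensen, and Justesen \cite{HJJ}, and to arbitrary starting polynomials with coefficients $\pm 1$ by Borwein and Mossinghoff \cite{BM}. Katz, Lee, and Trunov \cite{KLT} then admitted complex coefficients and passed from autocorrelation to crosscorrelation. Our aim is to simplify the proof of their main theorem.

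We follow the terminology of \cite{KLT}. If $a(z)=a_0+\cdots+a_d z^d \in \C[z]$ has degree $d$, its {\it length} is $\len a=d+1$ and its {\it conjugate reciprocal} is $a^\dag(z)=\conj{a_d}+\cdots+\conj{a_0}z^d$. A {\it seed} is a polynomial $f_0 \in \C[z]$ with $f_0(0)\neq 0$. Together with a {\it sign sequence} $\sigma_0,\sigma_1,\ldots \in \{-1,1\}$, it determines a {\it stem} $f_0,f_1,\ldots$ of {\it Rudin-Shapiro-like polynomials} by
\begin{equation}\label{recursion}
f_{n+1}(z)=f_n(z)+\sigma_n z^{\len f_n} f_n^\dag(-z).
\end{equation}

Laurent polynomials $a(z)=\sum_j a_j z^j$ will be regarded as functions on the unit circle, so that $\conj{a}=\sum_j \conj{a_j} z^{-j}$. We write $\int$ for the mean value on the circle, $\Vert\cdot\Vert_p$ for the corresponding $L^p$ norm, and $\ta(z)$ for $a(-z)$. The {\it aperiodic crosscorrelation} of $a$ with $b$ at shift $s$ is $C_{a,b}(s)=\sum_j a_{j+s}\conj{b_j}$, which is the coefficient of $z^s$ in $a\conj{b}$. For nonzero $a$ and $b$, the {\it crosscorrelation} and {\it autocorrelation demerit factors} are
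\begin{equation}\label{demerit}
\CDF(a,b)=\frac{\sum_{s\in\Z}|C_{a,b}(s)|^2}{C_{a,a}(0)\,C_{b,b}(0)}=\frac{\ntt{ab}}{\ntt{a}\ntt{b}}
\end{equation}
and $\ADF(a)=\CDF(a,a)-1$. The second equality in \eqref{demerit} follows from Parseval's identity and $|a\conj{b}|=|ab|$.

For stems with seed coefficients in $\{-1,1\}$, the limiting autocorrelation demerit factor was obtained in \cite[Theorem 1 and Corollary 1]{BM}. That result is contained in the following one \cite[Theorem 1.2 and Corollary 2.7]{KLT}.

\begin{theorem}[Katz-Lee-Trunov, 2017]\label{main}
Let $f_0,f_1,\ldots$ and $g_0,g_1,\ldots$ be the stems produced by one sign sequence from two seeds of the same length. Then
\begin{equation}\label{cdflimit}
\lim_{n\to\infty}\CDF(f_n,g_n)=\frac{2\ntt{f_0g_0}+\ntt{f_0\tg_0}+\Re\int f_0\tf_0\conj{g_0\tg_0}}{3\ntt{f_0}\ntt{g_0}}
\end{equation}
and
\begin{equation}\label{adflimit}
\lim_{n\to\infty}\ADF(f_n)=-1+\frac{2}{3}\cdot\frac{\nff{f_0}+\ntt{f_0\tf_0}}{\ntf{f_0}}\geq\frac{1}{3},
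\end{equation}
and \eqref{adflimit} also holds with $g$ in place of $f$.
\end{theorem}

The proof in \cite[Section 2]{KLT} is the only earlier one that we know. It follows the three integrals in the numerator of \eqref{cdflimit} through the recursion separately. Each is expanded as an expression of degree four, two of them by means of a technical lemma and the third by splitting it into four further integrals, and the resulting $3\times 3$ matrix is diagonalized. The later papers \cite{KLT2,KM} treat related questions: the first uses \eqref{adflimit} to classify the optimal seeds, and the second computes demerit factors for recursively constructed Golay complementary pairs.

Our observation is that the last two terms in the numerator of \eqref{cdflimit} should never be separated. Their sum is half the squared norm of the Laurent polynomial $f_0\conj{\tg_0}+\conj{\tf_0}g_0$, and this polynomial obeys a very simple recursion of its own. As a result, we only have to multiply out two products of binomials, and no integral is expanded during the recursion.

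When $f_0=g_0$, our two squared norms become $\nff{f_n}$ and $4\ntt{f_n\tf_n}$, and we recover the second order recurrence of Littlewood and of Borwein and Mossinghoff. The argument is thus a polarized version of the classical autocorrelation calculation. Removing cross terms by the symmetry $z\mapsto -z$ or by comparing degrees is also an established device, used in \cite{KLT}. What is new here is the auxiliary polynomial and the two identities \eqref{pstep} and \eqref{qstep}.

The whole proof is in Section \ref{proofsection}, and it uses no result from the papers cited above. We record the properties of an involution, analyze one step of the recursion, and then deduce an exact formula and its limit.

\section{Proof of the Crosscorrelation Formula}\label{proofsection}

For a Laurent polynomial $a(z)=\sum_j a_jz^j$, put
\[
a^\star(z)=\conj{\ta(z)}=\sum_j (-1)^j\,\conj{a_j}\,z^{-j}.
\]
The map $a\mapsto a^\star$ respects sums and products, is its own inverse, and preserves the $L^2$ norm. It supplies two kinds of orthogonality.

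\begin{lemma}\label{orthogonal}
Let $a$, $b$, and $x$ be Laurent polynomials.
\begin{enumerate}[(i).]
\item\label{parity} If $a^\star=a$ and $b^\star=-b$, then $\ntt{a+b}=\ntt{a}+\ntt{b}$.
\item\label{support} If $x$ involves only negative powers of $z$, then $\ntt{x\pm x^\star}=2\ntt{x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{parity} we have $\nt{a+b}=\nt{(a+b)^\star}=\nt{a-b}$, and the parallelogram law gives the claim. In \eqref{support}, $x^\star$ involves only positive powers of $z$, so it is orthogonal to $x$.
\end{proof}

Now let $f_0,f_1,\ldots$ and $g_0,g_1,\ldots$ be as in Theorem \ref{main}. The second summand in \eqref{recursion} appends to the coefficients of $f_n$ a list with the same absolute values in reverse order, ending with $\pm\conj{f_n(0)}$. By induction, $f_n(0)=f_0(0)\neq0$ and
\begin{equation}\label{doubling}
\len f_n=2^n\len f_0,\qquad \ntt{f_n}=2^n\ntt{f_0},
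\end{equation}
and the same is true of $g_n$. The two polynomials that we shall follow are
\[
p_n=f_ng_n \qquad\text{and}\qquad q_n=f_ng_n^\star+f_n^\star g_n.
\]
Note that $q_n^\star=q_n$.

\begin{lemma}\label{step}
For every $n\geq 0$,
\[
\ntt{p_{n+1}}=2\ntt{p_n}+\ntt{q_n} \qquad\text{and}\qquad \ntt{q_{n+1}}=8\ntt{p_n}.
\]
\end{lemma}

\begin{proof}
Write $f=f_n$ and $g=g_n$, and let $\ell$ be their common length. Since $f^\dag(-z)=(-z)^{\ell-1}f^\star(z)$, recursion \eqref{recursion} says that
\[
f_{n+1}=f+mf^\star,\qquad g_{n+1}=g+mg^\star,\qquad\text{where } m=(-1)^{\ell-1}\sigma_nz^{2\ell-1}.
\]
The exponent in $m$ is odd, so $m^\star=-m^{-1}$. Put $x=m^{-1}fg$, so that $x^\star=-mf^\star g^\star$ and $\nt{x}=\nt{p_n}$. Then
\begin{equation}\label{pstep}
m^{-1}p_{n+1}=m^{-1}(f+mf^\star)(g+mg^\star)=q_n+(x-x^\star).
\end{equation}
Next,
\[
f_{n+1}g_{n+1}^\star=(f+mf^\star)(g^\star-m^{-1}g)=(fg^\star-f^\star g)-(x+x^\star).
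\]
Exchanging $f$ and $g$ negates the first term on the right and fixes the second. Adding the two versions, we get
\begin{equation}\label{qstep}
q_{n+1}=-2(x+x^\star).
\end{equation}

Because $\deg(fg)=2\ell-2$, only negative powers of $z$ occur in $x$. Hence $\ntt{x\pm x^\star}=2\ntt{p_n}$ by Lemma \ref{orthogonal}\eqref{support}, and \eqref{qstep} gives the second claim. The involution fixes $q_n$ and negates $x-x^\star$, so the first claim follows from \eqref{pstep} and Lemma \ref{orthogonal}\eqref{parity}.
\end{proof}

Solving these recurrences gives the demerit factor at every stage.

\begin{theorem}\label{exact}
For every $n\geq0$,
\[
\CDF(f_n,g_n)=\frac{4\ntt{p_0}+\ntt{q_0}}{6\ntt{f_0}\ntt{g_0}}+\left(-\frac12\right)^n\frac{2\ntt{p_0}-\ntt{q_0}}{6\ntt{f_0}\ntt{g_0}}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{step}, each step multiplies $4\ntt{p_n}+\ntt{q_n}$ by $4$ and multiplies $2\ntt{p_n}-\ntt{q_n}$ by $-2$. These two quantities add up to $6\ntt{p_n}$. Divide by $6\ntt{f_n}\ntt{g_n}=6\cdot4^n\ntt{f_0}\ntt{g_0}$, using \eqref{doubling}, and apply \eqref{demerit}.
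\end{proof}

It remains to express the limit in the stated form and to bound it.

\begin{proof}[Proof of Theorem \ref{main}]
The two summands of $q_0=f_0g_0^\star+f_0^\star g_0$ are exchanged by the involution, so both have norm $\nt{f_0g_0^\star}=\nt{f_0\tg_0}$. Since $f_0g_0^\star\,\conj{f_0^\star g_0}=f_0\tf_0\conj{g_0\tg_0}$, it follows that
\begin{equation}\label{qzero}
\ntt{q_0}=2\ntt{f_0\tg_0}+2\Re\int f_0\tf_0\conj{g_0\tg_0}.
\end{equation}
Letting $n\to\infty$ in Theorem \ref{exact} now gives \eqref{cdflimit}, and the case $g_0=f_0$ gives the equality in \eqref{adflimit}.

For the inequality, write $C(s)=C_{f_0,f_0}(s)$. The real functions $|f_0|^2$ and $|\tf_0|^2$ have coefficients $C(s)$ and $(-1)^sC(s)$, respectively, so Parseval's identity gives
\[
\nff{f_0}+\ntt{f_0\tf_0}=\sum_{s\in\Z}\bigl(1+(-1)^s\bigr)|C(s)|^2\geq 2C(0)^2=2\ntf{f_0}.
\]
The limit in \eqref{adflimit} is therefore at least $-1+4/3=1/3$. The same argument applies to $g_0$.
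\end{proof}

\begin{remark}
Substituting \eqref{qzero} into Theorem \ref{exact} yields the exact formula of \cite[Theorem 2.4]{KLT}. The last display also shows that the limit $1/3$ is attained precisely when $C(s)=0$ for all even $s\neq0$. This is equivalent to the criterion found in \cite{KLT2}, that the seed be the interleaving of a Golay complementary pair.
\end{remark}

\begin{remark}
That the two stems share a sign sequence is an explicit hypothesis in \cite[Corollary 2.7]{KLT} and an implicit one in \cite[Theorem 1.2]{KLT}. It is irrelevant to \eqref{adflimit}, which involves a single stem, but \eqref{cdflimit} is false without it. To see this, take $f_0=g_0=1$ and use opposite signs at every step. Since $\widetilde{m}=-m$ in the proof of Lemma \ref{step}, induction gives $g_n=\tf_n$. That lemma, applied to the pair $(f_n,f_n)$, gives $\ntt{f_{n+1}\tf_{n+1}}=2\nff{f_n}$. Thus $\CDF(f_{n+1},g_{n+1})=\frac12\CDF(f_n,f_n)$ tends to $2/3$, whereas the right side of \eqref{cdflimit} equals $4/3$.
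\end{remark}

\end{document}
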